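\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\B}{\mathrm B}
\newcommand{\Ad}{\mathbf A}
\newcommand{\etbr}{\text{\rm \'et},\br}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
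\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title{On towers of torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composite of torsors need not be a torsor. We prove that, in characteristic zero, a tower of torsors with connected fibers, of any height and under any algebraic groups, can be rearranged into four layers: a gerbe with finite nilpotent stabilizers, a torsor under an abelian variety, a torsor under a torus, and a tower under simply connected groups. Over number fields, we deduce Colliot-Th\'el\`ene's conjecture for all towers under linear groups from a recent theorem of Demeio. For arbitrary groups, we show that the \'etale Brauer--Manin obstruction governs rational and integral points if one Tate--Shafarevich group is finite. Over $\mathbb F_q(t)$, on the contrary, the existence of a rational point on a tower of height two is undecidable.
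\end{abstract}

\section{Introduction}

Fix a field $K$ of characteristic $0$ and a smooth connected $K$-variety $X$. A \emph{tower} over $X$, with groups $G_1,\dots,G_r$, is a sequence
\[Z=Z_r\to Z_{r-1}\to\dots\to Z_0=X\]
in which $Z_i\to Z_{i-1}$ is a torsor under the algebraic $K$-group $G_i$. The groups need not be linear or connected, but we require the geometric fibers of $Z\to X$ to be connected.

Florence, Izquierdo and Lucchini Arteche \cite{FILA} asked whether, for $r=2$ and connected groups, $Z\to X$ is a torsor under an extension of $G_1$ by $G_2$. They showed that it is when $G_2$ is an abelian variety, or when $G_2$ is semi-abelian and $G_1$ is linear, and they gave counterexamples for the other combinations of basic types of groups. Their counterexamples leave the following problem.

\begin{ques}\label{ques}
What is the structure of an arbitrary tower? Over a number field, which local-global principles does its total space satisfy?
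\end{ques}

The second part is natural because composition theorems were devised for arithmetic purposes, see \cite{HS}, \cite{BD} and \cite{ILA}. Towers also appear in \cite{Cao} and \cite{GL}, where they serve to obstruct rational points on the base. Here we want to produce points on the total space.\\

For an algebraic group $G$, let $G^{\rm lin}$ be its largest connected linear subgroup and put $G^{\rm av}=G^0/G^{\rm lin}$. Let $G^{\rm u}$ be the unipotent radical of $G^{\rm lin}$, let $G^{\rm ss}$ be the derived group of $G^{\rm lin}/G^{\rm u}$, with simply connected cover $G^{\rm sc}$, and let $G^{\rm tor}$ be the largest torus quotient of $G^{\rm lin}$. A \emph{nilpotent gerbe} over $X$ is a stack which, \'etale-locally on $X$, is of the form $U\times\B M$ with $M$ a finite nilpotent group. Our answer to the first part of Question \ref{ques} is the following.

\begin{thm}\label{main}
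Let $Z\to X$ be a tower with groups $G_1,\dots,G_r$. Put $A=\prod G_i^{\rm av}$ and $T=\prod G_i^{\rm tor}$. Then $Z\to X$ factors as
\[Z\xrightarrow{\ s\ }\cT\xrightarrow{\ t\ }\cA\xrightarrow{\ a\ }\cG\xrightarrow{\ g\ }X,\]
where:
\begin{itemize}
\item $g$ is a nilpotent gerbe;
\item $a$ is an $A$-torsor and $t$ is a $T$-torsor;
\item $s$ is a composite of torsors under the groups $G_i^{\rm sc}$ and $G_i^{\rm u}$.
\end{itemize}
\end{thm}

Over a field, this can be expressed without stacks. Call a group \emph{elementary} if it is unipotent, or semisimple and simply connected, or a quasi-trivial torus. Up to such groups and a torus factor, a tower is a single homogeneous space.

\begin{cor}\label{hom}
Let $Z$ be a tower over $\spec K$. There exist a torus $T'$, a homogeneous space $V$ of $A\times\SL_N$ with finite nilpotent geometric stabilizers, and morphisms
\[Z\times T'\longleftarrow W\longrightarrow V,\]
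where the left arrow is an $\SL_N$-torsor and the right arrow is a tower with elementary groups. If $F/K$ is a field extension with $H^1(F,G_i^{\rm sc})=1$ for all $i$, then $Z(F)\ne\emptyset$ if and only if $V(F)\neq\emptyset$.
\end{cor}

The last assertion applies to every field over which Serre's Conjecture II is known, for instance to $p$-adic fields and to function fields of complex surfaces.\\

Now let $k$ be a number field with ring of ad\`eles $\Ad$. In the next two statements, $Z$ is a tower over $\spec k$ and $A=\prod G_i^{\rm av}$. The hypothesis on $A$ is empty when the groups are linear.

\begin{thm}\label{rat}
Let $Z^c$ be a smooth compactification of $Z$.
\begin{itemize}
\item[(a)] If all the $G_i$ are linear, then $Z(k)$ is dense in $Z^c(\Ad)^{\br}$.
\item[(b)] Assume that the Tate--Shafarevich group of $A$ is finite. Let $(z_v)\in Z^c(\Ad)^{\etbr}$, and let $\Sigma_0$ be a finite set of finite places at which $z_v\in Z(k_v)$. Then $Z$ has rational points arbitrarily close to $z_v$ for $v\in\Sigma_0$. In particular, $Z(k)\neq\emptyset$.
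\end{itemize}
\end{thm}

\begin{thm}\label{int}
Assume that the Tate--Shafarevich group of $A$ is finite. Let $\Sigma$ be a finite set of places, containing the archimedean ones, away from which every $G_i^{\rm sc}$ satisfies strong approximation. Then the projection of $Z(\Ad)^{\etbr}$ to $Z(\Ad^\Sigma)$ lies in the closure of $Z(k)$.
\end{thm}

A tower with linear groups is rationally connected, by Corollary \ref{hom} and \cite{GHS}. So Theorem \ref{rat}(a) is Colliot-Th\'el\`ene's conjecture for these varieties. In height one it is due to Sansuc \cite{San}, and Borovoi \cite{Bor} proved its analogue for homogeneous spaces with connected stabilizers. Strong approximation theorems like Theorem \ref{int} were obtained by Harari \cite{Har} for semi-abelian varieties, by Borovoi and Demarche \cite{BD} for homogeneous spaces with connected stabilizers, and by Demeio \cite{Dem20} for arbitrary stabilizers. All of these use a transitive group action, which a tower lacks in general. The same difficulty prevents a direct use of the fibration theorem of \cite{Dem26}, which requires a torus action on the total space. In Corollary \ref{bundles}, we extend our results to towers of bundles with homogeneous fibers.

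The deep arithmetic input in Theorem \ref{rat} is not ours. It is the theorem on solvable stabilizers in Demeio's preprint \cite{Dem26}, which builds on work of Harpaz and Wittenberg \cite{HW}. Our contribution there is the reduction of all towers to that theorem. Theorems \ref{main} and \ref{int} do not depend on it.\\

In Section \ref{sec abs}, we show that certain layers of a tower can be moved below others, as recorded in Table \ref{table}. The underlying idea, that a finite cover becomes equivariant after an isogeny of the acting group, is classical (see \cite{BS}); related arguments for Brauer classes appear in \cite{Cao}. We deduce Theorem \ref{main} in Section \ref{sec proof}, and the arithmetic results in Section \ref{sec arith}. Section \ref{sec p} shows that in positive characteristic towers are as complicated as arbitrary varieties. In Section \ref{sec ex}, we prove that every nilpotent stabilizer occurs, and obtain a tower of height two over $\mathbb C$ which is not even stably birational to a torsor.

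\begin{table}[h!]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
upper layer $\backslash$ lower group & unipotent or s.c. & torus & abelian variety\\ \hline\hline
torsor under a finite group & yes & isog. & isog.\\ \hline
finite commutative gerbe & yes & isog. & isog.\\ \hline
torsor under an abelian variety & yes & isog. & isog.\\ \hline
torsor under a torus & yes & isog. & no\\ \hline
\end{tabular}
\caption{Does the upper layer descend along the lower one? Here ``s.c.'' means semisimple and simply connected, and ``isog.'' means that it does after an isogeny of the lower group.}\label{table}
\end{center}
\end{table}

\section{Abstract results}\label{sec abs}

Until Section \ref{sec p}, all fields have characteristic $0$. The stacks denoted by calligraphic letters are smooth separated Deligne--Mumford stacks of finite type over $K$, and cohomology is \'etale. A bar denotes base change to an algebraic closure $\bar K$. The letter $C$ stands for a finite commutative $K$-group. A \emph{$C$-gerbe} is a gerbe banded by $C$; these are classified by $H^2(-,C)$, see \cite[IV.3.4]{Gir}.

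We use the following construction repeatedly. Let $G'\to G$ be a central isogeny with kernel $C$, and let $\cY\to\cX$ be a $G$-torsor. Its \emph{lifting gerbe} is $\cX'=\cX\times_{\B G}\B G'$. Since $\cY=\cX\times_{\B G}\spec K$, there is a factorization
\begin{equation}\label{lift}
\cY\longrightarrow\cX'\longrightarrow\cX
\end{equation}
in which the first arrow is a $G'$-torsor and the second is a $C$-gerbe. The group $G'$ acts on $\cY$ through $G$.

\begin{lem}\label{nilp}
Let $\cG\to X$ be a nilpotent gerbe. Let $\cG'\to\cG$ be either a $C$-gerbe, or a finite \'etale cover such that $\cG'\to X$ has connected geometric fibers. Then $\cG'\to X$ is a nilpotent gerbe.
\end{lem}

\begin{proof}
We work \'etale-locally, so that $\cG=U\times\B M$ and $C$ is constant on $U$. The stalks of the second direct image of $C$ on $U$ are the groups $H^2(M,C)$, with trivial action of $M$. So a $C$-gerbe over $\cG$ is locally $U\times\B M'$, where $M'$ is a central extension of $M$ by $C$. A finite \'etale cover is locally $U\times[E/M]$ for a finite $M$-set $E$. If the fibers are connected, then $E=M/M'$ and the cover is $U\times \B M'$. In both cases $M'$ is nilpotent.
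\end{proof}

\begin{lem}\label{covers}
Let $f:\cY\to\cX$ be a torsor under a connected group $G$. A torsor over $\cY$ under a finite $K$-group, trivial on every geometric fiber of $f$, is a pullback from $\cX$.
\end{lem}

\begin{proof}
Since $f$ is smooth with connected geometric fibers, $f^*$ is fully faithful on finite \'etale covers. By descent, the statement is therefore \'etale-local on $\cX$, and we may assume $\cY=U\times G$ with $U$ a variety. We claim that there is a unique isomorphism between the torsor and the pullback of its restriction to $U\times\{1\}$ which is the identity over $U\times\{1\}$. Uniqueness is clear, so existence can be checked over $\bar K$, with $U$ connected. It then follows from the formula $\pi_1(U\times G)=\pi_1(U)\times\pi_1(G)$ of \cite[XIII.4.6]{SGA1}.
\end{proof}

\begin{prop}\label{sc}
Let $f:\cY\to\cX$ be a torsor under a group $S$ which is unipotent, or semisimple and simply connected. Then torsors under finite $K$-groups, $C$-gerbes and torsors under $K$-tori over $\cY$ are pullbacks from $\cX$.
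\end{prop}

\begin{proof}
The complex Lie group of the same type as $\bar S$ is simply connected, and its $\pi_2$ vanishes, as for any Lie group. By the comparison theorems, $\pi_1(\bar S)=1$ and $H^1(\bar S,C)=H^2(\bar S,C)=0$. The first assertion follows from Lemma \ref{covers}.

Locally, $f$ is a projection $U\times S\to U$. By smooth base change, the stalks of $R^qf_*C$ are the groups $H^q(\bar S,C)$. The Leray spectral sequence gives $H^2(\cX,C)=H^2(\cY,C)$.

Finally, for a smooth $\bar K$-variety $U$, we have $\mathcal O(U\times\bar S)^\times=\mathcal O(U)^\times$ and $\pic(U\times\bar S)=\pic(U)$, by \cite[Lem.~6.5, 6.6, 6.9]{San}. Hence $f_*T=T$ and $R^1f_*T=0$ for every $K$-torus $T$, so that $H^1(\cX,T)=H^1(\cY,T)$.
\end{proof}

\begin{prop}\label{isog}
Let $f:\cY\to\cX$ be a torsor under a group $D$ which is a torus or an abelian variety. Let
\[\cY\xrightarrow{\ f_n\ }\cX_n\xrightarrow{\ g_n\ }\cX\]
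be the factorization \eqref{lift} attached to $[n]:D\to D$. Each of the following objects over $\cY$ is a pullback from $\cX_n$ for some $n$:
\begin{itemize}
\item[(i)] a torsor under a finite $K$-group;
\item[(ii)] a $C$-gerbe;
\item[(iii)] a torsor under a $K$-torus $T$, provided that $D$ is a torus.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $n$ be the order of the finite group. A geometric fiber of $f_n$ is a copy of $D$, and it maps onto a geometric fiber of $f$ by $[n]$. The geometric fundamental group of $D$ is commutative, and $[n]$ acts on it as multiplication by $n$. So the torsor is trivial on the geometric fibers of $f_n$, and Lemma \ref{covers} applies.\\

(ii) For $n\mid n'$, the isogeny $[n'/n]$ induces a morphism $\cX_{n'}\to\cX_n$ compatible with the maps from $\cY$ and to $\cX$. We show that, for every $i$,
\begin{equation}\label{colim}
\varinjlim_n H^i(\cX_n,C)\xrightarrow{\ \sim\ }H^i(\cY,C).
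\end{equation}
The cohomology of $\cX$ commutes with filtered colimits. By the Leray spectral sequences, it is therefore enough to see that $\varinjlim R^qg_{n*}C\to R^qf_*C$ is an isomorphism. Locally, $\cY=U\times D$ and $\cX_n=U\times\B(D[n])$, and $f_n$ classifies the cover $[n]:D\to D$. Since $\pi_1(\bar D)=\varprojlim D[n](\bar K)$, the map on stalks is
\[H^q(\pi_1(\bar D),C)\longrightarrow H^q(\bar D,C).\]
It is bijective, both sides being $\mathrm{Hom}(\bigwedge^q\pi_1(\bar D),C)$. The case $i=2$ of \eqref{colim} gives (ii).\\

(iii) Let $\beta\in H^1(\cY,T)$, and let $L/K$ be an extension of degree $d$ which splits $D$ and $T$. Then $\cY_L$ is a dense open substack of a direct sum of line bundles over the smooth stack $\cX_L$. So $\pic(\cX_L)\to\pic(\cY_L)$ is onto, and $\beta_L$ comes from $\cX_L$. By corestriction, $d\beta=f^*\gamma$ for some $\gamma\in H^1(\cX,T)$.

We now use the Kummer sequence $1\to T[d]\to T\to T\to1$. The image of $\gamma$ in $H^2(\cX,T[d])$ vanishes on $\cY$, hence on some $\cX_n$ by \eqref{colim}. Thus $g_n^*\gamma=d\gamma'$ with $\gamma'\in H^1(\cX_n,T)$. The class $\beta-f_n^*\gamma'$ is killed by $d$, so it comes from $H^1(\cY,T[d])$. By \eqref{colim} again, it comes from $\cX_{n'}$ for a multiple $n'$ of $n$, and so does $\beta$.
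\end{proof}

\begin{rem}
When $\cX$ is a variety, assertion (iii) is close to the toric case of \cite[Thm.~1.2]{FILA}, since an extension of tori splits after an isogeny. Assertion (ii) is what allows us to deal with semisimple groups.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{sec proof}

A \emph{normal form} of a stack $\cZ$ over $X$ is a factorization
\[\cZ\xrightarrow{\ s\ }\cT\xrightarrow{\ t\ }\cA\xrightarrow{\ a\ }\cG\to X,\]
where $\cG$ is a nilpotent gerbe, $a$ is a torsor under an abelian variety $A$, $t$ is a torsor under a torus $T$, and $s$ is a composite of torsors under unipotent groups and semisimple simply connected groups. We begin with two lemmas.

\begin{lem}\label{absorb}
Let $\cA$ be an $A$-torsor over a nilpotent gerbe $\cG\to X$, with $A$ an abelian variety. Then every $C$-gerbe $\cA'\to\cA$ is again an $A$-torsor over a nilpotent gerbe over $X$.
\end{lem}

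\begin{proof}
By Proposition \ref{isog}(ii), we have $\cA'=\cA\times_{\cG_n}\cG'$ for some $n$ and some $C$-gerbe $\cG'\to\cG_n$. As $\cA\to\cG_n$ is an $A$-torsor, so is $\cA'\to\cG'$. Two applications of Lemma \ref{nilp} show that $\cG'$ is a nilpotent gerbe.
\end{proof}

\begin{lem}\label{refine}
Let $\cZ$ have a normal form, and let $\cZ'\to\cZ$ be a torsor under a finite $K$-group or a $C$-gerbe (resp.\ a torsor under a $K$-torus). Then $\cZ$ has a normal form, with the same groups, for which $\cZ'$ is a pullback from $\cG$ (resp.\ from $\cA$).
\end{lem}

\begin{proof}
By Proposition \ref{sc}, $\cZ'$ is a pullback from $\cT$. By Proposition \ref{isog} applied to $t$, it is a pullback from some $\cA_n$. Now $\cT\to\cA_n$ is a $T$-torsor, and $\cA_n$ is an $A$-torsor over a nilpotent gerbe by Lemma \ref{absorb}. This is a normal form for which $\cZ'$ comes from $\cA$, which settles the case of a torus.

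In the other two cases, we apply Proposition \ref{isog} to the new $a$ and replace $\cG$ by a suitable $\cG_m$. This is a nilpotent gerbe by Lemma \ref{nilp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $r$, the case $r=0$ being trivial. Put $G=G_r$, and let $G^{\rm ssu}$ be the kernel of $G^{\rm lin}\to G^{\rm tor}$. The last torsor of the tower factors as
\[Z\to Z/G^{\rm u}\to\cY\to Z/G^{\rm ssu}\to Z/G^{\rm lin}\to Z/G^0\to Z_{r-1},\]
where $\cY$ is the lifting gerbe of the $G^{\rm ss}$-torsor $Z/G^{\rm u}\to Z/G^{\rm ssu}$ for the isogeny $G^{\rm sc}\to G^{\rm ss}$. We climb these six arrows from right to left. Each time, we call the arrow $\cZ'\to\cZ$ and assume that $\cZ$ has a normal form.\\

The first arrow is a torsor under a finite group, and the third is a $C$-gerbe. In both cases, Lemma \ref{refine} lets us write $\cZ'=\cZ\times_\cG\cG'$. The geometric fibers of $\cG'\to X$ are images of those of $Z\to X$, hence are connected. So $\cG'$ is a nilpotent gerbe by Lemma \ref{nilp}. Pulling back $s$, $t$ and $a$ to $\cG'$, we get a normal form of $\cZ'$.

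The second arrow is a torsor under the abelian variety $G^{\rm av}$ over the smooth variety $Z/G^0$. Its class is torsion by \cite[XIII.2.4, XIII.2.6]{Ray}, so it is induced from a torsor under some $G^{\rm av}[n]$. By Lemma \ref{refine}, we may write $\cZ'=\cZ\times_\cG\mathcal B$ for a $G^{\rm av}$-torsor $\mathcal B\to\cG$. Then
\[\cZ'\to\cT\times_\cG\mathcal B\to\cA\times_\cG\mathcal B\to\cG\to X\]
is a normal form, with abelian variety $A\times G^{\rm av}$.

In the count above we set aside the torsor $Z/G^{\rm ssu}\to Z/G^{\rm lin}$ under $G^{\rm tor}$, which comes just before the gerbe. By Lemma \ref{refine}, we may write $\cZ'=\cZ\times_\cA\mathcal B$ for a $G^{\rm tor}$-torsor $\mathcal B\to\cA$. Then
\[\cZ'\to\cT\times_\cA\mathcal B\to\cA\to\cG\to X\]
is a normal form, with torus $T\times G^{\rm tor}$.

The two leftmost arrows are torsors under $G^{\rm sc}$ and $G^{\rm u}$. We compose them with $s$.
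\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
Choose a surjection $P\to T$ with $P$ a quasi-trivial torus. Since rational representations of a finite group are semisimple, there is a quotient $T'$ of $P$ such that $P\to T\times T'$ is an isogeny. Apply \eqref{lift} to this isogeny and to the torsor $\cT\times T'\to\cA$, and then apply Lemma \ref{absorb}. We obtain a normal form
\begin{equation}\label{qt}
Z\times T'\to\cT\times T'\to\cA'\to\cG'\to\spec K
\end{equation}
whose torus is $P$. In particular, $Z\times T'\to\cA'$ is a composite of torsors under elementary groups.

Next, let $\cH$ be any nilpotent gerbe over $K$, with $\bar\cH=\B M$. Choose a morphism $p:\spec L\to\cH$ with $L/K$ finite. It is finite \'etale, and over $\bar K$ the vector bundle $\cE=p_*\mathcal O$ is a multiple of the regular representation of $M$. The unimodular frames of $\cE\oplus(\det\cE)^{-1}$ form an $\SL_N$-torsor
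\begin{equation}\label{frames}
V_\cH\longrightarrow\cH,
\end{equation}
and $V_\cH$ is a homogeneous space of $\SL_N$ with geometric stabilizer $M$.

We take $V=\cA'\times_{\cG'}V_{\cG'}$ and $W=(Z\times T')\times_{\cG'}V_{\cG'}$. The last assertion holds because torsors under $\SL_N$, $P$, $G_i^{\rm u}$ and $G_i^{\rm sc}$ are trivial over $F$.
\end{proof}

\section{Rational and integral points}\label{sec arith}

Let $Y$ be a smooth variety over the number field $k$. A point of $Y(\Ad)$ belongs to $Y(\Ad)^{\etbr}$ if, for every torsor over $Y$ under a finite $k$-group, it lifts to the Brauer--Manin set of some twist of that torsor. This set is functorial in $Y$ and is contained in $Y(\Ad)^\br$.

At an archimedean place $v$, the \emph{coarse topology} on $Y(k_v)$ has as open sets the unions of connected components. We use the same name for the resulting topologies on products and on adelic points, the finite places keeping their usual topology. We will need the following results.

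\begin{itemize}
\item[(R1)] If $V$ is a homogeneous space of $\SL_N$ with finite solvable geometric stabilizers, then $V(k)$ is dense in the set of points of $\prod_vV(k_v)$ orthogonal to the unramified Brauer group $\brnr(V)$ \cite[Thm.~1.1]{Dem26}.
\item[(R2)] If $Y$ is a torsor under an abelian variety with finite Tate--Shafarevich group, then $Y(k)$ is dense in $Y(\Ad)^\br$ for the coarse topology \cite[Thm.~6.2.3, Prop.~6.2.4]{Sko}.
\item[(R3)] If $Y'\to Y$ is a torsor under a linear group, then every point of $Y(\Ad)^{\etbr}$ lifts to $Y'^{\tau}(\Ad)^{\etbr}$ for some twist $Y'^\tau$ \cite[Thm.~1.1]{Cao}.
\item[(R4)] A torsor over $k$ under an elementary group has a rational point as soon as it has points at the real places, and it then satisfies weak approximation. Unipotent and simply connected groups have connected groups of real and complex points, and unipotent groups satisfy strong approximation away from the archimedean places \cite[Ch.~6 and 7]{PR}.
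\end{itemize}

\begin{lem}\label{open}
Let $Y'\to Y$ be a torsor under a connected linear group $G$. The maps $Y'(k_v)\to Y(k_v)$ and $Y'(\Ad)\to Y(\Ad)$ are open, both for the usual and for the coarse topologies.
\end{lem}

\begin{proof}
For the usual topologies, this follows from the implicit function theorem, together with Lang's theorem and Hensel's lemma at almost all places. Let $v$ be archimedean. The images of the twists of $Y'_{k_v}$ partition $Y(k_v)$ into open sets. So the image of $Y'(k_v)$ is open and closed, and $Y'(k_v)$ is a principal $G(k_v)$-bundle over it. By lifting paths, we see that each connected component maps onto a connected component.
\end{proof}

\begin{lem}\label{ascent}
Let $Y'\to Y$ be a tower with elementary groups, and let $\Sigma$ be a finite set of places containing the archimedean ones.
\begin{itemize}
\item[(a)] A point of $\prod_{v\in\Sigma}Y'(k_v)$ lies in the closure of $Y'(k)$ if its image lies in the closure of $Y(k)$. This holds for the usual and for the coarse topology.
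\item[(b)] Assume that each group is unipotent, or simply connected with strong approximation away from $\Sigma$. Then the same holds for $Y'(\Ad^\Sigma)\times\prod_{v\mid\infty}Y'(k_v)$ with the coarse topology.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $Y'\to Y$ is a single $G$-torsor. Let $\cU$ be a basic open neighborhood of the given point. By Lemma \ref{open}, there is $y\in Y(k)$ whose fiber $Y'_y$ meets $\cU$. This fiber has points at the real places, so it is isomorphic to $G$ by (R4). In case (a), we conclude by weak approximation. In case (b), the archimedean conditions hold on the whole fiber since $G(k_v)$ is connected, and we conclude by strong approximation.
\end{proof}

\subsection{Rational points}

\begin{proof}[Proof of Theorem \ref{rat}]
We may replace $Z$ by $Z\times T'$ and $(z_v)$ by $(z_v,1)$. By \eqref{qt}, we may thus assume that $Z\to\cA$ is a composite of torsors under elementary groups, where $\cA$ is an $A$-torsor over a nilpotent gerbe $\cG$.\\

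\emph{Step 1: reduction to the case where $\cA=A\times\cG$ and $(z_v)\in Z^c(\Ad)^\br$.} In case (a) there is nothing to do, since $A=0$. Consider case (b). Over $\bar k$ we have $\cG=\B M$, and $\cA$ is given by a homomorphism $\rho:M\to A(\bar k)$. Its image $F$ is the image of the inertia stack of $\cG$ in $A$, hence is a $k$-subgroup. The inertia acts trivially on the induced $A/F$-torsor, which therefore comes from an $A/F$-torsor $Y$ over $k$.

We obtain an $A$-equivariant morphism $\cA\to Y$. Its fiber $\cG_y$ over a point $y\in Y(k)$ is a nilpotent gerbe, with stabilizer $\ker\rho$. Moreover, for the orbit map $q_y:A\to Y$, the action of $A$ gives an isomorphism
\[\cA\times_{Y,q_y}A\simeq A\times\cG_y.\]

The morphism $Z\to Y$ extends to the smooth variety $Z^c$. Finiteness of the Tate--Shafarevich group is invariant under isogeny, so $Y$ has a rational point $y_0$ by (R2). The map $q_{y_0}$ is an $F$-torsor. By hypothesis, $(z_v)$ lifts to the Brauer--Manin set of $Z^c\times_YY^\tau$ for some twist $Y^\tau\to Y$ of $q_{y_0}$. By (R2), the $A$-torsor $Y^\tau$ has a rational point. Hence $Y^\tau\to Y$ is isomorphic to $q_y$ for some $y\in Y(k)$. We replace $Z$, $Z^c$ and $\cA$ by their pullbacks along $q_y$, and $(z_v)$ by its lift.\\

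\emph{Step 2: approximation.} Let $V=V_\cG$ be as in \eqref{frames}, and put $W=Z\times_\cG V$. Then $W\to Z$ is an $\SL_N$-torsor, and $W\to A\times V$ is a tower with elementary groups. As $\bar V$ is unirational, $\brnr(V)$ is generated modulo constants by a finite set $B$. As $W$ is birational over $Z$ to $Z\times\SL_N$, the pullbacks of the elements of $B$ lie in
\[\brnr(W)=\brnr(Z)=\br(Z^c).\]

For every $v$, choose $z'_v\in Z(k_v)$ so close to $z_v$ that these classes take the same values at both points. At archimedean places, we also keep $z'_v$ in the connected component of $z_v$ in $Z^c(k_v)$. In case (b), we take $z'_v=z_v$ for $v\in\Sigma_0$, and we let $\Sigma$ be the union of $\Sigma_0$ and the archimedean places. In case (a), we let $\Sigma$ be any finite set containing the archimedean places.

Lift $z'_v$ to $w_v\in W(k_v)$, and let $(a_v,x_v)$ be its image in $A\times V$. The family $(x_v)$ is orthogonal to $\brnr(V)$. By (R1), $(x_v)_{v\in\Sigma}$ lies in the closure of $V(k)$. By (R2), applied to the image of the original point $(z_v)$ under $Z^c\to A$, the family $(a_v)_{v\in\Sigma}$ lies in the coarse closure of $A(k)$.

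By Lemma \ref{ascent}(a), the family $(w_v)_{v\in\Sigma}$ lies in the coarse closure of $W(k)$, and in its usual closure if $A=0$. Projecting to $Z$, we get both assertions.
\end{proof}

\subsection{Integral points}

Given a morphism from $Y$ to a nilpotent gerbe $\cH$ over $k$ and a point $\eta\in\cH(k)$, we write $Y_\eta$ for the finite \'etale cover $Y\times_{\cH,\eta}\spec k$ of $Y$. The next lemma is a variant of an argument of Stoll \cite{Sto}.

\begin{lem}\label{neutral}
Let $Y$ be a smooth geometrically connected variety with a morphism $Y\to\cH$. Every $y\in Y(\Ad)^{\etbr}$ lifts to $Y_\eta(\Ad)^{\etbr}$ for some $\eta\in\cH(k)$.
\end{lem}

\begin{proof}
Choose a finite \'etale morphism $\spec L\to\cH$, of degree $d$ say. The orderings of its fibers form a torsor $E\to\cH$ under the symmetric group $\mathfrak S_d$. The stack $E$ and all its twists are finite \'etale $k$-schemes. By (R3), $y$ lifts to a point $y'$ of $(Y\times_\cH E^\tau)(\Ad)^{\etbr}$ for some twist $E^\tau$. Let $(e_v)\in E^\tau(\Ad)^\br$ be its image.

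Fix a finite place $v_0$, and let $\spec L'$ be the component of $E^\tau$ containing $e_{v_0}$. Each $e_v$ lying in this component defines a place of $L'$ of local degree one over $v$. If some non-complex place $w$ of $L'$ were not of this form, the quaternion algebra over $L'$ ramified exactly at $w$ and $e_{v_0}$ would pair non-trivially with $(e_v)$. So every non-complex place of $L'$ is of this form. In particular there is only one place above $v_0$, whence $L'=k$. Moreover, the $e_v$ with $v$ non-complex all equal this rational point of $E^\tau$.

Let $\eta$ be its image in $\cH(k)$. Then $Y_\eta$ is open and closed in $Y\times_\cH E^\tau$, and it contains $y'_v$ for every non-complex $v$. Complex places impose no condition, so there we may replace $y'_v$ by any lift of $y_v$ to $Y_\eta$. Torsors and Brauer classes extend trivially from an open and closed subscheme, so that $y'\in Y_\eta(\Ad)^{\etbr}$.
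\end{proof}

\begin{prop}\label{theta}
Let $Y$ be a torsor under an abelian variety $A$ with finite Tate--Shafarevich group, and let $V\to Y$ be a torsor under a torus $T$. Then $V(k)$ is dense in $V(\Ad)^{\etbr}$ for the coarse topology.
\end{prop}

\begin{proof}
Let $x\in V(\Ad)^{\etbr}$. Let $\cU=\prod\cU_v$ be an adelic neighborhood of $x$, where $\cU_v$ is compact and open for $v$ finite, and is a connected component for $v$ archimedean. Then $\cU$ is stable under an open subgroup $\Omega$ of $T(\Ad)$. The group $T(\Ad)/T(k)\Omega$ is finite by \cite[Thm.~5.1]{PR}; let $h$ be its order. Let $e$ be the degree of a splitting field of $T$, so that $e$ kills $H^1(k,T)$.

Let $V\to\cY\to Y$ be the factorization \eqref{lift} attached to $[eh]:T\to T$. By Lemma \ref{absorb}, $\cY$ is an $A$-torsor over a nilpotent gerbe $\cH$. By Lemma \ref{neutral}, $x$ lifts to a point $x'\in V_\eta(\Ad)^{\br}$ for some $\eta\in\cH(k)$. Here $V_\eta$ is a $T$-torsor over the $A$-torsor $Y'=\cY\times_{\cH,\eta}\spec k$, and the projection $p:V_\eta\to V$ satisfies
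\[p(t\cdot u)=t^{eh}\cdot p(u).\]

By (R2), the image of $x'$ lies in the coarse closure of $Y'(k)$. By Lemma \ref{open}, there is a point of $Y'(k)$ whose fiber $Q\subset V_\eta$ contains an adelic point $q$ with $p(q)\in\cU$.

The restriction of $p$ to $Q$ factors through $Q/T[e]$. This is a torsor under $T/T[e]\simeq T$, of class $e[Q]=0$. Let $q_0$ be a rational point of it, with image $x_0\in V(k)$. The image of $q$ in $Q/T[e]$ is $t\cdot q_0$ for some $t\in T(\Ad)$, so that $p(q)=t^h\cdot x_0$. Write $t^h=\omega t_0$ with $\omega\in\Omega$ and $t_0\in T(k)$. The rational point $t_0\cdot x_0=\omega^{-1}\cdot p(q)$ lies in $\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Let $z\in Z(\Ad)^{\etbr}$, and take the factorization of Theorem \ref{main}. By Lemma \ref{neutral}, $z$ lifts to $z'\in Z_\eta(\Ad)^{\etbr}$ for some $\eta\in\cG(k)$. Pulling back along $\eta$, we get morphisms of varieties $Z_\eta\to V\to Y$. Here $Y$ is an $A$-torsor, $V\to Y$ is a $T$-torsor, and $Z_\eta\to V$ is a tower with groups $G_i^{\rm sc}$ and $G_i^{\rm u}$.

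By Proposition \ref{theta}, the image of $z'$ lies in the coarse closure of $V(k)$. By Lemma \ref{ascent}(b), the projection of $z'$ to $Z_\eta(\Ad^\Sigma)$ lies in the closure of $Z_\eta(k)$. We conclude by projecting to $Z$.
\end{proof}

\subsection{Bundles with homogeneous fibers}

The following consequence covers towers which mix torsors with Severi--Brauer schemes, smooth quadric bundles or flag bundles associated with torsors under connected groups.

\begin{cor}\label{bundles}
Let $Z=Z_r\to\dots\to Z_0=\spec k$ be such that $Z_i=P_i/H_i$, where $P_i\to Z_{i-1}$ is a torsor under a connected linear group $G_i$ and $H_i\subset G_i$ is a $k$-subgroup.
\begin{itemize}
\item[(a)] If the $H_i$ are connected, then $Z(k)$ is dense in $Z^c(\Ad)^\br$.
\item[(b)] If $k$ has a complex place, then the conclusion of Theorem \ref{int} holds for $Z$, with $\Sigma$ the set of archimedean places.
\end{itemize}
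\end{cor}

\begin{proof}
Put $\tilde Z_0=\spec k$ and $\tilde Z_i=\tilde Z_{i-1}\times_{Z_{i-1}}P_i$. Then $\tilde Z_r\to Z$ is a torsor under $H=\prod H_i$. The action of $G_i$ on $\tilde Z_i$ commutes with that of $H_1\times\dots\times H_{i-1}$. Hence every twist of $\tilde Z_r$ by a class in $H^1(k,H)$ is a tower whose groups are inner forms of the $G_i$.

Linh \cite{Lin} proved that, if a torsor under a connected linear group has rationally connected total space, and rational points are dense in the Brauer--Manin set of a smooth compactification of each twist, then the same holds for the base. With Theorem \ref{rat}(a), this gives (a).

If $k$ has a complex place, every simply connected semisimple $k$-group satisfies strong approximation away from $\Sigma$ \cite[Thm.~7.12]{PR}. So (b) follows from (R3) and Theorem \ref{int}.
\end{proof}

\section{Positive characteristic}\label{sec p}

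Unipotent groups played no arithmetic role above. Over a global function field, two of them suffice to encode any system of equations.

\begin{thm}\label{charp}
Let $K=\mathbb F_q(t)$ and $f_1,\dots,f_m\in K[a_1,\dots,a_n]$. There is a torsor $Z\to\ga^n$ under a smooth connected unipotent $K$-group which induces a bijection
\[Z(K)\xrightarrow{\ \sim\ }\{a\in K^n: f_1(a)=\dots=f_m(a)=0\}.\]
Consequently, no algorithm decides whether a tower of height two over $K$ has a rational point.
\end{thm}

\begin{proof}
Let $p$ be the characteristic and put $Q=p^2$. Following Rosenlicht's classical example, consider the subgroup $R\subset\ga^2$ defined by $y^Q=x+tx^Q$.

We claim that $R(K)=0$. Differentiating the equation gives $x'=-x^Q$. If $x$ had a pole of order $e\geq1$ at a finite place, we would get $Qe\le e+1$, which is impossible. So $x$ is a polynomial. Comparing degrees gives $x=0$, and then $y=0$.

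Over $\bar K$, put $\theta=t^{1/Q}$. The function $u=y-\theta x$ is an isomorphism $\bar R\to\ga$, with inverse $u\mapsto(u^Q,u+\theta u^Q)$. Consider the $K$-homomorphism $\lambda=y_1+x_2:R^2\to\ga$. Over $\bar K$ we have
\[\lambda=u_1+w^Q,\qquad w=\theta^{1/Q}u_1+u_2,\]
so $(\lambda,w):\bar R^2\to\ga^2$ is an isomorphism. Hence $\lambda$ is a torsor under $U=\ker\lambda$, which is a form of $\ga$.

Let $Z$ be the pullback of $\lambda^m:R^{2m}\to\ga^m$ along $(f_1,\dots,f_m)$. It is a $U^m$-torsor over $\ga^n$, and the bijection follows from $R(K)=0$. The construction is explicit, so the last assertion follows from the undecidability of Hilbert's tenth problem over $\mathbb F_q(t)$, due to Pheidas \cite{Phe} for $q$ odd and to Videla \cite{Vid} for $q$ even.
\end{proof}

\section{Counterexamples}\label{sec ex}

We return to characteristic $0$ and discuss whether Theorem \ref{main} can be simplified. The torsors $t$ and $a$ do not in general compose to a torsor under an extension, by \cite[Ex.~5.1]{FILA}. Neither do the torsors making up $s$, by \cite[Ex.~5.2]{FILA}. We now show that the gerbe cannot be removed, even birationally.

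\begin{prop}\label{converse}
Let $V$ be a homogeneous space of $\SL_n$ over $K$ whose geometric stabilizer $M$ is finite and nilpotent of class $c$. Then $V$ is stably birational to a tower of height $c$ over $\spec K$ with connected reductive groups.
\end{prop}

\begin{proof}
Dividing the automorphism groups of the gerbe $\cG=[V/\SL_n]$ by the terms of their lower central series, we get nilpotent gerbes
\[\cG=\cG_c\to\dots\to\cG_1\to\cG_0=\spec K.\]
The band of $\cG_i\to\cG_{i-1}$ is commutative, and the inertia of $\cG_{i-1}$ acts trivially on it. So it comes from a finite commutative $K$-group $C_i$.

Choose an \'etale $K$-algebra $L$ and a character $\chi$ of $(C_i)_L$ such that $C_i\to R_{L/K}\gm$ is injective. Let $\cE$ be a vector bundle on $\cG_i$ which is geometrically a multiple of the regular representation, as in the proof of Corollary \ref{hom}. The $\chi$-isotypic part of $\cE_L$ has constant rank $N=\mathrm{rk}(\cE)/|C_i|$. It defines a morphism $\cG_i\to\B\tilde G_i$, where $\tilde G_i=R_{L/K}\GL_N$, which embeds $C_i$ in the center of $\tilde G_i$.

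Put $G_i=\tilde G_i/C_i$. The composite $\cG_i\to\B G_i$ kills $C_i$, so it factors through $\cG_{i-1}$. The resulting map $\cG_i\to\cG_{i-1}\times_{\B G_i}\B\tilde G_i$ is a morphism of $C_i$-gerbes, hence an isomorphism. In other words, $\cG_i$ is the lifting gerbe of a $G_i$-torsor $\mathcal P_i\to\cG_{i-1}$. By \eqref{lift}, $\mathcal P_i\to\cG_i$ is a $\tilde G_i$-torsor.

Define $Z_0=\spec K$ and $Z_i=Z_{i-1}\times_{\cG_{i-1}}\mathcal P_i$. Then $Z=Z_c$ is a tower with groups $G_i$, and $Z\to\cG$ is a composite of torsors under the groups $\tilde G_i$. Thus $Z\times_\cG V$ is an $\SL_n$-torsor over $Z$, and a tower with groups $\tilde G_i$ over $V$. These groups are rational and have no non-trivial torsors over fields. So $Z$ and $V$ are stably birational.
\end{proof}

\begin{exa}
Saltman \cite{Sal} constructed $p$-groups $M$ of class two such that the quotient of a faithful complex representation by $M$ is not stably rational. This quotient is stably birational to $\SL_n/M$. By Proposition \ref{converse}, there are connected reductive complex groups $G_1,G_2$ and a $G_2$-torsor $Z\to G_1$ such that $Z$ is unirational but not stably rational.

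A connected complex algebraic group which is unirational is linear, hence rational. So $Z$ is not stably birational to any torsor over $\mathbb C$.
\end{exa}

\begin{rem}
The density of rational points in the Brauer--Manin set is a stable birational invariant of smooth proper rationally connected varieties. By Proposition \ref{converse}, Theorem \ref{rat}(a) therefore implies (R1) for nilpotent stabilizers, which is the only case of (R1) that we used. So this input cannot be replaced by a weaker one.
\end{rem}

\end{document}
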